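# Macdonald's duality and norm formulas for the deformed root system BC(n|m)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the duality, evaluation, orthogonality and norm formulas for Koornwinder polynomials from $BC_n$ to the deformed root system $BC(n|m)$, with no self-duality condition. We construct the orthogonality contour and evaluate the corresponding Gustafson integral. We then extend Rains's elliptic duality, biorthogonality and Selberg integral to $BC(n|m)$.

## 1. Known results and what is new

Van Diejen [vD] proved Macdonald's duality, evaluation and norm conjectures for the self-dual Koornwinder polynomials [K], using Gustafson's integral [G]. Sahi [S] removed the self-duality condition. Rains interpolated these results in $T=t^n$ [R1]. He also generalized them to elliptic biorthogonal functions and proved the elliptic Selberg integral [R2, R3].

The deformed system $BC(n|m)$, attached to the orthosymplectic Lie superalgebras, has two sets of variables. It reduces to $BC_n$ when $m=0$. Much less is known about it.

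- Sergeev and Veselov constructed super Macdonald polynomials in type $A$ and posed the Koornwinder case as an open problem [SV1, §8]. They treated the differential limit in [SV2].
- The deformed Koornwinder operator and its kernel identities appear in [FS, At].
- Orthogonality and norms are known in type $A$ [AHL].
- In the differential limit, the Dotsenko–Fateev integral serves as a $BC(n|m)$ Selberg integral [FHV].

Theorems A and B below extend the van Diejen–Sahi formulas and Gustafson's integral to every $m$. Theorem C does the same for Rains's elliptic results. To my knowledge they are new for $n,m\ge1$.

Theorem A combines Rains's interpolation in $T$ with the restriction method of [SV1]. The main new ingredients are the contour in §4 and the constant term evaluation in §5. The integral formulas are proved in the open region (2.3), and for small nome $p$ in the elliptic case. The pairings are bilinear, and no positivity is claimed.

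## 2. Statements

Write $(z;q)=\prod_{k\ge0}(1-zq^k)$. Several arguments, or a bare exponent $\pm$, indicate a product; thus $1-uz^{\pm}$ means $(1-uz)(1-u/z)$. Integrals over tori use normalized Haar measure.

Let $q^{1/2},t^{1/2},a_0,\dots,a_3\in\mathbb C$ be algebraically independent over $\mathbb Q$. Put
$$T=t^nq^{-m},\quad \tau=\sqrt{t/q},\quad A=a_0a_1a_2a_3,\quad b_r=\sqrt{qt}/a_r,$$
$$T_0=T,\qquad T_r=Ta_0a_r/t\quad(r\ge1).$$
A check, as in $\check F$, denotes the exchange $(x,n,q,a_r)\leftrightarrow(y,m,t,b_r)$. A star denotes passage to the dual parameters $a_0^*=\sqrt{A/q}$ and $a_r^*=a_0a_r/a_0^*$ for $r=1,2,3$.

For a partition $\lambda$, let $C^0_\lambda(z)$, $C^-_\lambda(z)$, $C^+_\lambda(z)$ be the products over $(i,j)\in\lambda$ of, respectively,
$$1-q^{j-1}t^{1-i}z,\qquad 1-q^{\lambda_i-j}t^{\lambda'_j-i}z,\qquad 1-q^{\lambda_i+j-1}t^{2-\lambda'_j-i}z .$$
Put $\mathsf n(\lambda)=\sum(i-1)\lambda_i$ and $2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$. Define
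$$E_\lambda=\sum_i\Big(q^{-1}AT^2t^{-i-1}(q^{\lambda_i}-1)+t^{i-1}(q^{-\lambda_i}-1)\Big),$$
$$k_\lambda=\Big(\frac{t}{a_0T}\Big)^{|\lambda|}\frac{t^{\mathsf n(\lambda)}\,C^0_\lambda(T_0,T_1,T_2,T_3)}{C^-_\lambda(t)\,C^+_\lambda(AT^2/qt^2)},$$
$$h_\lambda=\frac{C^-_\lambda(q)\,C^+_\lambda(AT^2/t^3)\,C^0_\lambda(T,AT/t^2)\prod_{r<r'}C^0_\lambda(Ta_ra_{r'}/t)}{C^-_\lambda(t)\,C^+_\lambda(AT^2/qt^2)\,C^0_{2\lambda^2}(AT^2/t^2)} .$$
Let $H$ be the set of partitions with $\lambda_{n+1}\le m$. Both $k_\lambda$ and $h_\lambda$ are nonzero exactly when $\lambda\in H$.

### Duality

Call a function of $(x_1,\dots,x_n;y_1,\dots,y_m)$ *symmetric* if it is invariant under permutations and inversions of the $x_i$, and likewise of the $y_j$. Let $\Lambda_{n|m}$ be the algebra of symmetric Laurent polynomials satisfying
$$f\big|_{x_1=q^{1/2}z,\ y_1=t^{1/2}z}=f\big|_{x_1=q^{-1/2}z,\ y_1=t^{-1/2}z}.\tag{2.1}$$
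The condition is void if $nm=0$. The algebra contains the deformed power sums
$$\mathsf p_k=\sum_i(x_i^k+x_i^{-k})+\varkappa_k\sum_j(y_j^k+y_j^{-k}),\qquad \varkappa_k=-\frac{q^{k/2}-q^{-k/2}}{t^{k/2}-t^{-k/2}}.$$

Let $S_i$ be the shift $x_i\mapsto qx_i$, and set
$$U_i=\frac{\prod_r(1-a_rx_i)}{(1-x_i^2)(1-qx_i^2)}\prod_{k\ne i}\frac{1-tx_ix_k^\pm}{1-x_ix_k^\pm}\prod_j\frac{1-\tau x_iy_j^\pm}{1-q\tau x_iy_j^\pm},\qquad \bar U_i=U_i|_{x_i\to1/x_i}.$$
The deformed Koornwinder operator is
$$D=D_0-\frac{(1-q)AT^2}{(1-t)qt}\,\check D_0,\qquad D_0=\sum_i\big(U_i(S_i-1)+\bar U_i(S_i^{-1}-1)\big).$$

For $\mu\in H$, define the node $\xi_\mu$ by
$$x_i=a_0t^{n-i}q^{\mu_i-m},\qquad y_j=b_0q^{m-j}t^{\max(\mu_j'-n,\,0)}.$$

Write $\nu\sim\mu$ if $\nu$ is a partition obtained by changing one part $\mu_i$ by $\epsilon\in\{1,-1\}$. In that case choose any $\ell>\ell(\mu)$, put $z_k=a_0Tt^{-k}q^{\mu_k}$ and $z=z_i^\epsilon$, and define
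$$V(\mu,\nu)=\frac{(1-tz/a_0)(1-a_0Tt^{-\ell}z)\prod_{r=1}^3(1-a_rz)}{(1-z^2)(1-qz^2)(1-t^{\ell+1}z/a_0T)}\prod_{k\le \ell,\,k\ne i}\frac{1-tzz_k^\pm}{1-zz_k^\pm}.$$

**Theorem A.** *The algebra $\Lambda_{n|m}$ has a basis $(P_\lambda)_{\lambda\in H}$, defined in (3.2), with $DP_\lambda=E_\lambda P_\lambda$ and $P_\lambda(\xi_\emptyset)=k_\lambda$. The polynomials $\tilde P_\lambda=P_\lambda/k_\lambda$ satisfy the duality*
$$\tilde P_\lambda(\xi_\mu)=\tilde P^*_\mu(\xi^*_\lambda)\qquad(\lambda,\mu\in H)$$
*and the recurrence*
$$\frac{a_0T}{t}\big(\mathsf p_1-\mathsf p_1(\xi_\emptyset)\big)\tilde P_\lambda=\sum_{\nu\in H,\ \nu\sim\lambda}V^*(\lambda,\nu)(\tilde P_\nu-\tilde P_\lambda).\tag{2.2}$$

### Orthogonality and norms

For $|q|,|t|,|a_r|<1$, the Koornwinder weight is
$$W_n=\frac{(q;q)^n}{2^nn!\,(t;q)^n}\prod_{i<k}\frac{(x_i^\pm x_k^\pm;q)}{(tx_i^\pm x_k^\pm;q)}\prod_i\frac{(x_i^{2},x_i^{-2};q)}{\prod_r(a_rx_i^\pm;q)}.$$
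By [G], its integral over the unit torus is
$$G_n=\prod_{i=1}^n\frac{(At^{n+i-2};q)}{(t^i;q)\prod_{r<r'}(a_ra_{r'}t^{i-1};q)}.$$

Now let $n,m\ge1$ and assume
$$|t|<1,\qquad |a_r|<1,\qquad |q|^{1/2}<|t|^{2n-1}|a_r|\qquad(0\le r\le3).\tag{2.3}$$
We can then choose $\rho$ with
$$|t|^{-1/2}<\rho<|t|^{2n-2}\,|\tau|\,\min_r|a_r|.\tag{2.4}$$

Put $R=\prod_{i,j}(1-\tau x_i^\pm y_j^\pm)$. Let $f$ be symmetric and holomorphic for $|q|^{1/2}<|x_i|,|y_j|<|q|^{-1/2}$. Set
$$J_f(y)=\int_{|x_i|=1}\frac{W_n(x)f(x,y)}{R(x,y)}\qquad\text{for }|y_j|>|\tau|.$$
We show in §4 that $J_f$ continues meromorphically down to $|y_j|>|t|^{-1/2}$, and that it is holomorphic near the torus $|y_j|=\rho$. Using this continuation, define
$$I(f)=\int_{|y_j|=\rho}\check W_m(y)\,J_f(y).$$

Since $\rho<|\tau|$, this is not an integral over a product of circles. For $n=1$, the $x$-contour is deformed to keep the points $\tau/y_j$ inside and their reciprocals outside. For $m=0$ we let $I$ be the usual torus integral, and the last condition in (2.3) is not needed.

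Write $[z]_{n,m}=\prod_{i=1}^n\prod_{j=1}^m(1-zt^{i-1}q^{-j})$.

**Theorem B.** *For $\lambda,\mu\in H$,*
$$I(P_\lambda P_\mu)=\delta_{\lambda\mu}\,h_\lambda\,I(1),$$
*where*
$$I(1)=\frac{G_n\,\check G_m\;[A/t]_{2n,2m}}{[t]_{n,m}\,[A/t]_{n,m}\prod_{0\le r<r'\le3}[a_ra_{r'}]_{n,m}} .\tag{2.5}$$
*In particular, the form $I(fg)$ is nondegenerate on $\Lambda_{n|m}$.*

### The elliptic level

Let $\theta(z)=(z,p/z;p)$ and
$$\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.$$
Take one further algebraically independent parameter $u$, and put
$$a_4=p^{1/2}u,\qquad a_5=\frac{pqt^2}{T^2Aa_4},\qquad b_r=\frac{p\sqrt{qt}}{a_r}\quad(r=4,5).$$
The elliptic Selberg density and product are
$$\mathcal W_n=\frac{\big((p;p)(q;q)\Gamma(t)\big)^n}{2^nn!}\prod_{i<k}\frac{\Gamma(tx_i^\pm x_k^\pm)}{\Gamma(x_i^\pm x_k^\pm)}\prod_i\frac{\prod_{r=0}^5\Gamma(a_rx_i^\pm)}{\Gamma(x_i^{2},x_i^{-2})},$$
$$\mathcal G_n=\prod_{i=1}^n\Big(\Gamma(t^i)\prod_{0\le r<r'\le5}\Gamma(a_ra_{r'}t^{i-1})\Big).$$
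Let $\mathcal I(f)$ be the integral of
$$f\;\frac{\mathcal W_n(x)\,\check{\mathcal W}_m(y)}{\prod_{i,j}\theta(\tau x_i^\pm y_j^\pm)},$$
taken with the same contour prescription as $I$.

Define $\mathcal C_\lambda^0,\mathcal C_\lambda^-,\mathcal C_\lambda^+$ and $[z]^\theta_{n,m}$ by replacing every factor $1-v$ by $\theta(v)$. Following Rains, put
$$\Delta^0_\lambda(\alpha|v_1,v_2,\dots)=\prod_i\frac{\mathcal C^0_\lambda(v_i)}{\mathcal C^0_\lambda(pq\alpha/v_i)},\qquad 
\Delta_\lambda(\alpha|\cdots)=\frac{\Delta^0_\lambda(\alpha|\cdots)\,\mathcal C^0_{2\lambda^2}(pq\alpha)}{\mathcal C^-_\lambda(pq,t)\,\mathcal C^+_\lambda(\alpha,pq\alpha/t)}.$$
Let $\binom\lambda\mu_{[\alpha,\beta]}$ be his elliptic binomial coefficient [R2]. It does not depend on a number of variables. It is a finite sum of quotients of products of theta functions of monomials in $\alpha,\beta,p,q,t$ [vdBR, §2].

With $\alpha=Ta_0/ta_4$ and $\beta=Ta_0a_4/pq$, define
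$$\mathcal Y(z)=\prod_i\frac{\theta(tzx_i^\pm)}{\theta(zx_i^\pm)}\prod_j\frac{\theta(\tau zy_j^\pm)}{\theta(q\tau zy_j^\pm)},$$
$$\mathcal R_\lambda=\sum_{\nu\subset\mu\subset\lambda}
\frac{\binom\lambda\mu_{[1/a_4a_5,\,1/T_5]}\binom\mu\nu_{[\alpha,\beta]}\,\Delta^0_\mu(\alpha|\beta,pq\alpha/T)}{\Delta^0_\mu(\alpha|T_1,T_2,T_3,T_5)\,\Delta^0_\nu(\alpha/\beta\,|\,1/\beta,pq\alpha/T)}\prod_{(i,j)\in\nu}\frac1{\mathcal Y(pq^jt^{-i}/a_4)}.\tag{2.6}$$
Let $\mathcal R^\circ_\lambda$ be the same function with $a_4$ and $a_5$ exchanged. A hat denotes the parameters
$$\hat a_0=\sqrt{A/pq},\qquad \hat a_r=a_0a_r/\hat a_0\ \ (r=1,2,3),\qquad \hat a_r=\hat a_0a_r/a_0\ \ (r=4,5).$$

**Theorem C.** *Let $\lambda,\mu\in H$. Then*
$$\mathcal R_\lambda(\xi_\mu)=\hat{\mathcal R}_\mu(\hat\xi_\lambda).\tag{2.7}$$
*If (2.3) holds and $|p|>0$ is sufficiently small, then*
$$\mathcal I(\mathcal R_\lambda\mathcal R^\circ_\mu)=\frac{\delta_{\lambda\mu}\ \mathcal I(1)}{\Delta_\lambda(1/a_4a_5\,|\,T_0,T_1,T_2,T_3,1/T_4,1/T_5)},\tag{2.8}$$
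$$\mathcal I(1)=\Big(\frac{A^2t^{2n-3}}{q^{3m+1}}\Big)^{nm}\frac{\mathcal G_n\,\check{\mathcal G}_m}{[t]^\theta_{n,m}\prod_{0\le r<r'\le5}[a_ra_{r'}]^\theta_{n,m}} .\tag{2.9}$$

### Results used as input

We use the known case $m=0$ of all three theorems.

For Theorems A and B, $P_\lambda$ is then the monic Koornwinder polynomial. The statements are those of [K, G, vD, S], written in the notation of [R1].

For Theorem C, (2.6) is then Rains's biorthogonal function [vdBR, §3], with its interpolation functions expanded in those of Cauchy type [ARW, §3.1]. The statements (2.7)–(2.9) are those of [R2, R3].

Three further cited results are stated where they are needed.

## 3. Proof of Theorem A

Let $\Lambda=\mathbb C[\mathsf p_1,\mathsf p_2,\dots]$ be the ring of symmetric functions, with $\deg\mathsf p_k=k$. Let $\varphi=\varphi_{n|m}:\Lambda\to\Lambda_{n|m}$ send each $\mathsf p_k$ to the deformed power sum.

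**Lemma 1.** *There is an operator $\mathbf D$ on $\Lambda$, polynomial in an indeterminate $T$ and not raising degrees, such that $\varphi\mathbf D=D\varphi$ at $T=t^nq^{-m}$ for all $n,m\ge0$.*

*Proof.* Let $\sigma_z$ be the homomorphism $\mathsf p_k\mapsto\mathsf p_k+(q^k-1)(z^k-(qz)^{-k})$. Put
$$Y(z)=\prod_i\frac{1-tzx_i^\pm}{1-zx_i^\pm}\prod_j\frac{1-\tau zy_j^\pm}{1-q\tau zy_j^\pm}.$$
For $f\in\Lambda$, consider the rational form
$$\frac{\prod_r(1-a_rz)}{(1-t)(1-qz^2)(1-tz^2)}\;Y(z)\;\varphi(\sigma_zf-f)\,\frac{dz}z .$$
It is regular at $qz^2=1$, because $\sigma_z$ is the identity there.

Let $\epsilon=\pm1$. At $z=x_i^\epsilon$, the map $\sigma_z$ induces $x_i\mapsto q^\epsilon x_i$. At $z=y_j^{-\epsilon}/\sqrt{qt}$, it induces $y_j\mapsto t^\epsilon y_j$. Substitution shows that the residue at each of these points is minus the corresponding term of $D\varphi f$. Hence $D\varphi f$ is the sum of the residues at $0$, $\infty$ and $\pm t^{-1/2}$.

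We have $Y(t^{-1/2})=Y(-t^{-1/2})=T$. The expansions of $Y$ at $0$ and $\infty$ are
$$\exp\sum_{k\ge1}\frac{(1-t^k)\mathsf p_kz^k}{k},\qquad T^2\exp\sum_{k\ge1}\frac{(1-t^{-k})\mathsf p_kz^{-k}}{k}.\tag{3.1}$$
So these four residues depend on $n,m$ only through $T$ and the $\mathsf p_k$. Their sum defines $\mathbf Df$. Degrees are not raised, because the coefficients of $z^k$ and $z^{-k}$ in $\sigma_zf$ have degree at most $\deg f-k$. ∎

The map $\varphi_{N|0}$ is injective in degrees $\le N$. This gives the principle behind Rains's lifted polynomials [R1].

> **Interpolation.** An identity in $\Lambda\otimes\mathbb C(T)$ holds if, for all large $N$, it holds after setting $T=t^N$ and applying $\varphi_{N|0}$.

Let $m_\lambda$ be the monomial symmetric function. Define
$$\mathbf P_\lambda=\prod_{|\nu|\le|\lambda|,\ \nu\ne\lambda}\frac{\mathbf D-E_\nu}{E_\lambda-E_\nu}\;m_\lambda,\qquad P_\lambda=\varphi\big(\mathbf P_\lambda|_{T=t^nq^{-m}}\big),\tag{3.2}$$
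$$\langle f\rangle=\prod_{0<|\nu|\le d}(1-\mathbf D/E_\nu)\,f\qquad(\deg f\le d).\tag{3.3}$$
These are regular at every $T=t^nq^{-m}$, because the part of $E_\nu$ not involving $A$ determines $\nu$.

At $T=t^N$ with $N$ large, (3.2) gives the monic Koornwinder polynomial. Likewise, (3.3) gives the average of $\varphi_{N|0}f$ against $W_N/G_N$. Thus $\langle f\rangle$ is a scalar independent of $d$.

For any partition $\mu$, define a character $\mathrm{ev}_\mu$ of $\Lambda$ by $\mathsf p_k\mapsto\pi_k+\pi_{-k}$, where
$$\pi_k=a_0^k\Big(\frac{1-T^k}{1-t^k}+T^k\sum_it^{-ik}(q^{k\mu_i}-1)\Big).$$
If $\mu\in H$, summing by columns gives
$$\sum_{i>n}t^{n-i}(q^{\mu_i}-1)=\frac{q-1}{1-t}\sum_{j\le m}q^{j-1}\big(t^{-\max(\mu_j'-n,0)}-1\big).$$
Apply this with $q^k,t^k$ in place of $q,t$. At $T=t^nq^{-m}$ it shows that $\pi_k$ is the value of $\sum x_i^k+\varkappa_k\sum y_j^{-k}$ at $\xi_\mu$. Hence $\mathrm{ev}_\mu f=(\varphi f)(\xi_\mu)$.

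Interpolation from the case $m=0$ now yields
$$\mathbf D\mathbf P_\lambda=E_\lambda\mathbf P_\lambda,\quad \mathrm{ev}_\emptyset\mathbf P_\lambda=k_\lambda,\quad \frac{\mathrm{ev}_\mu\mathbf P_\lambda}{k_\lambda}=\frac{\mathrm{ev}^*_\lambda\mathbf P^*_\mu}{k^*_\mu},\quad\langle\mathbf P_\lambda\mathbf P_\mu\rangle=\delta_{\lambda\mu}h_\lambda .\tag{3.4}$$
It also yields (2.2) for the $\mathbf P_\lambda/k_\lambda$, summed over all $\nu\sim\lambda$, and
$$\mathrm{ev}_\mu\mathbf Df=\sum_{\nu\sim\mu}V(\mu,\nu)(\mathrm{ev}_\nu f-\mathrm{ev}_\mu f).\tag{3.5}$$
Indeed, when $T=t^N$, the number $V(\mu,\nu)$ is $U_i$ or $\bar U_i$ at $\xi_\mu$, with the factors $k>\ell$ telescoped. Shifts that leave the set of partitions have coefficient zero [vD, §4].

Next we use the following result of [SV1]. The $S_n\times S_m$-invariant ordinary polynomials satisfying (2.1) are generated by the sums $\sum x_i^k+\varkappa_k\sum y_j^k$. Their dimension in degree $d$ is the number of $\lambda\in H$ of size $d$.

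The top-degree part of an element of $\Lambda_{n|m}$ is such a polynomial. By induction on degree, $\varphi$ is surjective, and the part of $\Lambda_{n|m}$ of degree $\le d$ has dimension $\#\{\lambda\in H:|\lambda|\le d\}$.

For $\lambda\in H$ we have $k_\lambda\ne0$, so the $P_\lambda$ are nonzero eigenvectors with distinct eigenvalues. By the dimension count they form a basis, and $P_\nu=0$ for $\nu\notin H$.

It remains to specialize the recurrence. Suppose $\lambda\in H$, $\nu\sim\lambda$ and $\nu\notin H$. Then $\nu$ adds the box $(n+1,m+1)$. At $T=t^nq^{-m}$, the factor $1-tz/a_0^*$ of $V^*(\lambda,\nu)$ vanishes, while $k_\nu$ has a simple zero. So $V^*(\lambda,\nu)/k_\nu$ is finite, and it multiplies $P_\nu=0$. The term drops out, and Theorem A follows. ∎

By (3.3), $\langle\cdot\rangle$ descends to a functional $\langle\cdot\rangle_{n|m}$ on $\Lambda_{n|m}$. Also, every linear functional $\mathcal L$ that kills the image of $D$ satisfies
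$$\mathcal L(f)=\mathcal L(1)\,\langle f\rangle_{n|m}.\tag{3.6}$$

## 4. The contour

Put $\Omega=|q|^{-1/2}$.

**Lemma 2.** *Let $g$ be holomorphic for $\Omega^{-1}<|x_i|<\Omega$, and holomorphic in any auxiliary parameters. For a finite list $c$ with $|c_e|<1$, put*
$$F(c)=\int_{|x_i|=1}\frac{g(x)}{\prod_{i<k}(1-tx_k^\pm/x_i)\prod_{i,e}(1-c_ex_i^\pm)}.$$
*There is a product $Q$ of factors $1-t^lc_ec_{e'}$ with $0\le l\le2n-2$, independent of $g$, such that $QF$ extends holomorphically to $|c_e|<\Omega$. The extension is jointly holomorphic in the auxiliary parameters.*

*Proof.* First consider the one-variable integral
$$\int_{|z|=1}\frac{g(z)}{\prod_j(1-d_j/z)\prod_e(1-c_ez)}.$$
The resultant $\prod_{j,e}(1-d_jc_e)$ can be written as $B_1\prod_j(1-d_j/z)+B_2\prod_e(1-c_ez)$, with $B_1,B_2$ polynomial in $c,d,z,z^{-1}$. So the integral times the resultant equals
$$\int\frac{gB_1}{\prod_e(1-c_ez)}+\int\frac{gB_2}{\prod_j(1-d_j/z)}.$$
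Shrink the first circle towards radius $\Omega^{-1}$, and expand the second towards radius $\Omega$. This continues the expression holomorphically to $|c_e|,|d_j|<\Omega$.

Apply this to $z=x_1$, with $d$ consisting of the $c_e$ and the numbers $tx_k,\ t/x_k$ for $k>1$. The result is a holomorphic function divided by
$$\prod_{e,e'}(1-c_ec_{e'})\prod_{k>1,\,e}(1-tc_ex_k^\pm).$$
The remaining integral has the original form in $n-1$ variables, with the list $(c,tc)$ and with $c$ as an additional auxiliary parameter. Induction on $n$ finishes the proof. ∎

To apply the lemma to $W_n$, put
$$\psi(x)=\prod_{i<k}\frac{1-x_k^\pm/x_i}{1-tx_k^\pm/x_i}.$$
Macdonald's identity [M] says that the sum of $1/\psi(x^{-1})$ over all permutations and inversions is the nonzero constant $\prod_{i=1}^n(1+t^{i-1})\frac{1-t^i}{1-t}$. So, when integrating against a symmetric function, we may replace $\psi(x)\psi(x^{-1})$ by a constant multiple of $\psi(x)$.

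The weight $W_n$ equals $\psi(x)\psi(x^{-1})/\prod_{i,r}(1-a_rx_i^\pm)$ times a symmetric function holomorphic for $\Omega^{-1}<|x_i|<\Omega$. Moreover,
$$R=\prod_{i,j}\tau^2y_j^2\,\big(1-(\tau/y_j)x_i^\pm\big)\big(1-(\tau y_j)^{-1}x_i^\pm\big).$$
Thus Lemma 2 applies to $J_f$, with the list $a_r,\ \tau/y_j,\ 1/\tau y_j$.

Call a number $c$ *large* if $|\tau|/\rho\le|c|\le|\tau|/(|t|\rho)$, and *small* if $|c|\le1/(|\tau|\rho)$.

**Lemma 3.** *If a list consists of the $a_r$ and of large and small numbers, then its entries have modulus less than $\Omega$, and $Q\neq0$.*

*Proof.* The bound by $\Omega$ follows from $\rho>|t|^{-1/2}$.

Suppose $c$ is large and $c'$ is either large or one of the $a_r$. Then $|t^{2n-2}cc'|>1$ by the upper bound in (2.4).

If $c$ is large and $c'$ is small, then $|cc'|\le1/(|t|\rho^2)<1$. In all other cases both numbers have modulus less than $1$. So no factor of $Q$ vanishes. ∎

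These two lemmas prove the assertions about $J_f$ in §2. Also, (2.4) gives
$$\rho>1,\qquad|b_r|\rho<1,\qquad |q|\rho^2<1.\tag{4.1}$$
So $\check W_m$ is holomorphic for $1\le|y_j|\le\rho$, and $I$ is well defined.

**Proposition 4.** *$I(Df)=0$ for all $f\in\Lambda_{n|m}$.*

*Proof.* Let $W=W_n\check W_m/R$. The factors of $WU_i$ that depend on $x=x_i$ are
$$\frac{(q^2x^2,x^{-2};q)}{\prod_r(qa_rx,a_r/x;q)}\prod_{k\ne i}\frac{(qxx_k^\pm,\,x_k^\pm/x;q)}{(qtxx_k^\pm,\,tx_k^\pm/x;q)}\prod_j\frac1{(1-q\tau xy_j^\pm)(1-\tau y_j^\pm/x)}.\tag{4.2}$$
This is invariant under $x\mapsto1/qx$. Hence $W\bar U_i=S_i^{-1}(WU_i)$. The same holds for the $y$-variables, because $\check R$ is a constant multiple of $R$. Therefore
$$W\,Df=\sum_i(1-S_i^{-1})F_i+\text{const}\cdot\sum_j(1-\check S_j^{-1})F'_j,$$
where $F_i=WU_i\,(S_if-f)$ and $F'_j=W\check U_j\,(\check S_jf-f)$.

Take all $|y_j|$ very large and integrate over $|x_i|=1$. By (4.2), $F_i$ has no poles for $1\le|x_i|\le|q|^{-1}$ when the other $x_k$ lie on the unit circle. So the first sum integrates to zero, and
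$$\check W_mJ_{Df}=\text{const}\cdot\sum_j(1-\check S_j^{-1})K_j,\qquad K_j=\int_{|x_i|=1}F'_j .\tag{4.3}$$

The $x$-dependent part of $\check U_j$ is
$$t^{-2n}\prod_i\frac{1-(\tau/y_j)x_i^\pm}{1-(\tau/ty_j)x_i^\pm}.$$
So Lemma 2 applies to $K_j$ with the same list as before, except that $\tau/y_j$ is replaced by $\tau/ty_j$. Thus (4.3) continues meromorphically to the connected domain where all $|y_l|>|t|^{-1/2}$.

Now let $\rho\le|y_j|\le\rho/|t|$, and let $|y_l|=\rho$ for $l\ne j$. By Lemma 3, the $x$-integral in $K_j$ is holomorphic there. The remaining denominators of $K_j$ that involve $y_j$ are
$$(tb_ry_j,\ b_r/y_j,\ tqy_jy_l^\pm,\ qy_l^\pm/y_j;\,t).$$
These do not vanish, by (4.1). By Cauchy's theorem, each term on the right of (4.3) integrates to zero over the torus of radius $\rho$. ∎

By (3.6), $I(f)=I(1)\langle f\rangle_{n|m}$. Together with (3.4), this proves the first formula of Theorem B.

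## 5. The constant term

The polynomial $R$ vanishes under both substitutions in (2.1). So $Rg\in\Lambda_{n|m}$ for every symmetric Laurent polynomial $g$.

For such a product, $J_{Rg}$ is a Laurent polynomial. By (4.1), the $y$-contour can be moved to the unit torus. Hence
$$I(Rg)=G_n\check G_m\,\langle g\rangle_0,\qquad\text{where }\ \langle\cdot\rangle_0=\langle\cdot\rangle_{n|0}\otimes\langle\cdot\rangle_{0|m}.$$
Here we used that $D$ is a multiple of Koornwinder's operator when $n=0$ or $m=0$. It follows that
$$I(1)\,\langle R\rangle_{n|m}=G_n\check G_m,\qquad \langle Rg\rangle_{n|m}=\langle R\rangle_{n|m}\langle g\rangle_0 .\tag{5.1}$$
So the next proposition proves (2.5) and completes Theorem B.

**Proposition 5.**
$$\langle R\rangle_{n|m}=\frac{[t]_{n,m}\,[A/t]_{n,m}\prod_{r<r'}[a_ra_{r'}]_{n,m}}{[A/t]_{2n,2m}}.$$

*Proof.* By (3.3), the averages in (5.1) are rational in the $a_r$, with denominators that are products of $E_\nu$'s. We may therefore specialize $a_1,a_2$ so that
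$$T_1=t^M,\qquad T_2=q^{-L}\qquad(M\ge n,\ L\ge m),$$
keeping $a_0,a_3$ generic. No $E_\nu$ with $\nu\neq\emptyset$ vanishes there. These specializations are Zariski dense, so it suffices to treat them.

*Step 1: the averages become finite sums.* Put $s=(a_0T/t)^2$ and
$$w(\mu)=\frac{(k^*_\mu)^2}{h^*_\mu}=\Big(\frac{qts}{T_0T_1T_2T_3}\Big)^{|\mu|}\frac{t^{2\mathsf n(\mu)}\,C^0_{2\mu^2}(qs)}{C^-_\mu(q,t)\,C^+_\mu(s,qs/t)}\prod_{r=0}^3\frac{C^0_\mu(T_r)}{C^0_\mu(qs/T_r)}.$$
Compute $\langle\mathsf p_1\mathbf P^*_\mu\mathbf P^*_\nu\rangle^*$ in two ways from the lifted recurrence. This gives the rational identity
$$w(\mu)V(\mu,\nu)=w(\nu)V(\nu,\mu).$$

Under our specialization, $w$ and $V$ are finite, and $w$ is supported on those $\mu\in H$ contained in the rectangle $(L^M)$. By (3.5), the functional $f\mapsto\sum w(\mu)f(\xi_\mu)$ kills the image of $D$. Thus
$$\sum_\mu w(\mu)f(\xi_\mu)=Z(T)\,\langle f\rangle_{n|m},\qquad Z(T)=\sum_\mu w(\mu).\tag{5.2}$$

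The same argument applies to $(n|0)$ and $(0|m)$ with the same $a_r$. For $(n|0)$ one has $(T_0,T_2)=(t^n,q^{m-L})$. For $(0|m)$ one has $(T_0,T_1)=(q^{-m},t^{M-n})$. So those sums also terminate.

The multivariable $q$-Racah sum ([vDS]; see also [R1]) states that if $T_0=t^M$ and $T_1=q^{-L}$, then
$$\sum_\mu w(\mu)=\frac{C^0_{(L^M)}(qs,\ qs/T_2T_3)}{C^0_{(L^M)}(qs/T_2,\ qs/T_3)}.$$
For an integer combination of monomials $v$, write $\Pi[\sum c_vv]=\prod(1-v)^{c_v}$. Since $w$ is symmetric in $T_0,\dots,T_3$, in all three cases we get
$$Z(T)=\Pi[\zeta(T)]\ne0,\qquad \zeta(T)=\frac{qs\prod_{r=0}^3(1-1/T_r)}{(1-q)(1-1/t)}.$$

*Step 2: isolate one node.* Let $\square=(m^n)$. The node $\xi_\square$ has $x_i=a_0t^{n-i}$ and $y_j=b_0q^{m-j}$. So it is the pair formed by the nodes $\xi_\emptyset$ of $(n|0)$ and $(0|m)$.

Choose $g$ equal to $1$ at $\xi_\square$ and to $0$ at all other nodes in the finite sums for $\langle Rg\rangle_{n|m}$ and $\langle g\rangle_0$. This is possible because $\mathrm{ev}_\mu\mathsf p_1$ determines $\mu$. Then (5.1) and (5.2) give
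$$\langle R\rangle_{n|m}=w(\square)R(\xi_\square)\,\frac{Z(t^n)Z(q^{-m})}{Z(T)}.\tag{5.3}$$

*Step 3: simplify.* Write $R=\prod_{i,j}\tau^2x_i^{-2}(1-\tau^\pm x_iy_j^\pm)$. Then
$$R(\xi_\square)=(t/qa_0^2)^{nm}\,t^{-2\mathsf n(\square)}\,C^-_\square(q,t)\,C^+_\square(s,qs/t).$$

The function $\zeta$ is a linear combination of $T^2,T,1,T^{-1},T^{-2}$, and $\zeta(1)=0$. Apply
$$X^k+X'^k-(XX')^k-1=-(1-X^k)(1-X'^k)$$
to each power, with $X=t^n$ and $X'=q^{-m}$. This gives
$$\frac{Z(t^n)Z(q^{-m})}{Z(T)}=\frac{C^0_\square(qt/A)\prod_{r=0}^3C^0_\square(qs/T_r)\prod_{1\le r<r'\le3}C^0_\square(q/a_ra_{r'})}{C^0_{2\square^2}(qs,\ qt/A)}.$$
Substituting in (5.3),
$$\langle R\rangle_{n|m}=\Big(\frac{t^3}{a_0^2AT^2}\Big)^{nm}\frac{C^0_\square(T_0,T_1,T_2,T_3,qt/A)\prod_{1\le r<r'\le3}C^0_\square(q/a_ra_{r'})}{C^0_{2\square^2}(qt/A)}.$$
Finally, use
$$C^0_\square(Tz/t)=[z]_{n,m},\qquad C^0_\square(q/z)=\big(-z^{-1}q^{(m+1)/2}t^{(1-n)/2}\big)^{nm}[z]_{n,m},$$
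and the second formula with $(2n,2m)$ in place of $(n,m)$. The monomial factors cancel, leaving the stated product. ∎

## 6. Proof of Theorem C

We expand in $p^{1/2}$ and interpolate each coefficient in $T$. The idea of treating the elliptic density as a formal perturbation of the Koornwinder density is due to Rains [R4].

Write $\operatorname{Exp}[F]=\exp\sum_{k\ge1}F^{(k)}/k$. Here $F^{(k)}$ is obtained by raising all parameters and variables to the $k$th power and replacing $\mathsf p_j$ by $\mathsf p_{jk}$. Thus
$$\Gamma(z)=\operatorname{Exp}\Big[\frac{z-pq/z}{(1-p)(1-q)}\Big],\qquad\frac1{\theta(z)}=\operatorname{Exp}\Big[\frac{z+p/z}{1-p}\Big].$$

**The density.** Put $\eta=(t-1)(1+q/t)/(1-q)$, and define $\mathbf E\in\Lambda[T,T^{-1}][[p^{1/2}]]$ by
$$\mathbf E=\operatorname{Exp}\Big[\frac p{1-p}\Big(\eta\,\frac{\mathsf p_1^2-\mathsf p_2}2-\mathsf p_2+\sum_{r=0}^3\frac{a_r-q/a_r}{1-q}\,\mathsf p_1\Big)+\sum_{r=4}^5\frac{a_r-pq/a_r}{(1-p)(1-q)}\,\mathsf p_1\Big].$$
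We claim that, for all $n,m\geq 0$,
$$\frac{\mathcal W_n\check{\mathcal W}_m}{\prod_{i,j}\theta(\tau x_i^\pm y_j^\pm)}=\frac{W_n\check W_m}{R}\;\varphi(\mathbf E).\tag{6.1}$$

The terms coming from the $x$-variables alone give $\mathcal W_n/W_n$, by the formula for $\Gamma$. This includes one factor $\operatorname{Exp}[p\eta/(1-p)]=(p;p)(t;q)\Gamma(t)$ for each variable.

The mixed terms give $R/\prod\theta(\tau x_i^\pm y_j^\pm)$, because $\eta\varkappa_1=\tau+\tau^{-1}$.

The terms coming from the $y$-variables alone give $\check{\mathcal W}_m/\check W_m$, because
$$\eta\varkappa_1^2=\check\eta,\qquad \tfrac12\eta(\varkappa_1^2-\varkappa_2)-\varkappa_2=-1,$$
$$\varkappa_1\frac{a_r-q/a_r}{1-q}=\frac{b_r-t/b_r}{1-t}\ \ (r\le3),\qquad \varkappa_1\frac{a_r-pq/a_r}{1-q}=\frac{b_r-pt/b_r}{1-t}\ \ (r=4,5).$$
This proves (6.1).

**The functions.** For $z$ of order $p^{1/2}$,
$$\mathcal Y(z)=\varphi\operatorname{Exp}\Big[\frac{(1-t)z+(1-t^{-1})p/z}{1-p}\,\mathsf p_1\Big].$$
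The scalar coefficients in (2.6) are Laurent series in $p^{1/2}$ with coefficients rational in $T$.

Among their theta denominators, the only ones that depend on $T$ but on none of $a_0,\dots,a_3,u$ are the factors of $\mathcal C^0_\mu(T)$. At $T=t^nq^{-m}$ these are nonzero for $\mu\in H$. So for $\lambda\in H$ we have $\mathcal R_\lambda=\varphi(\mathbf R_\lambda)$, where $\mathbf R_\lambda$ is a Laurent series over $\Lambda\otimes\mathbb C(T)$. This series is independent of $n,m$ and regular at $T=t^nq^{-m}$. The same holds for $\mathcal R^\circ_\lambda$.

**Duality.** By (3.1) and the formula for $\mathrm{ev}_\mu$, the value of $Y(z)$ at $\xi_\mu$ is
$$\frac{(1-tz/a_0)(1-a_0Tt^{-\ell}z)}{(1-a_0z)(1-t^{\ell+1}z/a_0T)}\prod_{k\le\ell}\frac{1-tzz_k^\pm}{1-zz_k^\pm},$$
with $\ell$ and $z_k$ as in the definition of $V$. Replacing each $1-v$ by $\theta(v)$ gives $\mathcal Y(z)$ at $\xi_\mu$.

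Hence both sides of (2.7) depend on $n,m$ only through $T$. They are Laurent series in $p^{1/2}$ whose coefficients are rational in $T$ and regular at $t^nq^{-m}$. They agree at $T=t^N$ for all large $N$. This proves (2.7).

**Biorthogonality.** For $m=0$ and small $p$, the contour in Rains's theorem is the unit torus. By (6.1), his theorem therefore says that
$$\langle\mathbf E\,\mathbf R_\lambda\mathbf R_\mu^\circ\rangle=\frac{\delta_{\lambda\mu}\,\langle\mathbf E\rangle}{\Delta_\lambda(1/a_4a_5\,|\,T_0,T_1,T_2,T_3,1/T_4,1/T_5)}$$
at $T=t^N$ for large $N$. By interpolation this holds identically in $T$.

For small $p$, the functions $\varphi(\mathbf E)$ and $1/\mathcal Y(p^{1/2}c)$, with $c$ fixed, are jointly holomorphic in $(p^{1/2},x,y)$ on $\Omega^{-1}<|x_i|,|y_j|<\Omega$. By Lemma 2, $I$ may be applied to their products coefficient by coefficient. Since $I=I(1)\langle\cdot\rangle_{n|m}$ on $\Lambda_{n|m}$, we obtain
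$$\mathcal I(\mathcal R_\lambda\mathcal R^\circ_\mu)=I(1)\langle\mathbf E\,\mathbf R_\lambda\mathbf R^\circ_\mu\rangle,\qquad\mathcal I(1)=I(1)\langle\mathbf E\rangle .$$
This proves (2.8).

**The Selberg integral.** Let $z$ run over $t$ and the fifteen products $a_ra_{r'}$, and put
$$\Phi_z(T)=\frac1{(1-p)(1-q)}\Big(z\,\frac{1-T}{1-t}-\frac{pq}z\cdot\frac{1-1/T}{1-1/t}\Big).$$
At $T=t^N$ we have $\langle\mathbf E\rangle=\mathcal G_N/G_N$, a series with constant term $1$. By interpolation,
$$\langle\mathbf E\rangle=\operatorname{Exp}\Big[\sum_z\Phi_z(T)_+\Big],$$
where the subscript $+$ keeps the terms of positive order in $p$.

Put $z'=pqt/z$ and $z_{ij}=zt^{i-1}q^{-j}$. Summing geometric series gives
$$\Phi_z(t^nq^{-m})=\sum_{i\le n}\frac{zt^{i-1}-pq/(zt^{i-1})}{(1-p)(1-q)}+\sum_{j\le m}\frac{z'q^{j-1}-pt/(z'q^{j-1})}{(1-p)(1-t)}+\sum_{i,j}\frac{z_{ij}+p/z_{ij}}{1-p}.$$
So, up to a factor independent of $p$, each $z$ contributes
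$$\frac{\prod_i\Gamma(zt^{i-1})\prod_j\check\Gamma(z'q^{j-1})}{[z]^\theta_{n,m}}.$$

The values of $z'$ are as follows:

- $pq$, for $z=t$;
- $pb_rb_{r'}$, for $r<r'\le3$;
- $b_rb_{r'}$, for $r\le3<r'$;
- $b_4b_5/p$, for $z=a_4a_5$.

If $v$ is independent of $p$, then so is $\check\Gamma(pv)/\check\Gamma(v)=(v,t/v;t)$. Therefore
$$\mathcal I(1)=C\,\frac{\mathcal G_n\check{\mathcal G}_m}{[t]^\theta_{n,m}\prod_{r<r'}[a_ra_{r'}]^\theta_{n,m}}$$
with $C$ independent of $p$.

To find $C$, let $p\to0$. Put $v_{ij}=At^{i-2}q^{-j}$ for $1\le i\le2n$ and $1\le j\le2m$. With products taken over this range,
$$\frac{\mathcal G_n}{G_n}\to\prod_{i>n}(1-v_{ij}),\qquad\frac{\check{\mathcal G}_m}{\check G_m}\to\prod_{j>m}(1-v_{ij}^{-1}),\qquad[a_4a_5]^\theta_{n,m}\to\prod_{i>n,\ j>m}(1-v_{ij}).$$
The brackets with $r\le3<r'$ tend to $1$, and the remaining brackets tend to their non-elliptic versions. Also $\mathcal I(1)\to I(1)$.

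Comparison with (2.5) gives
$$C=\prod_{j>m}(-v_{ij})=\big(A^2t^{2n-3}q^{-3m-1}\big)^{nm}.$$
This proves (2.9). ∎
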